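\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{Sharp Stability for a Problem of Erd\H{o}s--Katona--Kleitman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}
\maketitle

\begin{abstract}
Kleitman conjectured, and Samotij proved, that a family of subsets of $[n]$ of given size has the fewest $k$-chains when its sets lie as near to the middle level as they can. Das, Gan and Sudakov had earlier obtained stability versions of this statement for families no larger than the $k+1$ middle levels.

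We prove a stability theorem for every $k$ and all sizes from the Erd\H{o}s bound up to $2^n-\binom n2-2n-2$. Each set missing from the interior of the middle levels, and each set lying outside them, forces an explicit number of additional $k$-chains. Neither of the two constants in our inequality can be increased. We also show, for all sizes, that Kleitman's families minimize the number of $k$-chains whose steps obey any prescribed lower bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subsets of $[n]$ that is larger than the $k-1$ middle levels of the hypercube has to contain $k$-chains $F_1\subsetneq\dots\subsetneq F_k$. The least possible number $c_k(n,s)$ of $k$-chains in a family of $s$ sets is now known. This paper concerns the next question: how many additional chains must a family contain if it departs from the extremal structure? We answer it with a linear inequality whose constants are best possible.

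We first recall the earlier work, and then state our theorems.

\subsection{Background}

Let $M_q$ be the sum of the $q$ largest binomial coefficients $\binom ni$. Sperner \cite{sperner} proved that an antichain has at most $M_1$ sets, and Erd\H{o}s \cite{erdos} that a family with no $k$-chain has at most $M_{k-1}$ sets. Answering a question of Erd\H{o}s and Katona, Kleitman \cite{kleitman} determined $c_2(n,s)$, and conjectured that the same families are optimal for every $k$.

The conjecture was verified for $s\le M_k$ by Dove, Griggs, Kang and Sereni \cite{dgks} and by Das, Gan and Sudakov \cite{dgs}. The latter also reached $s\le M_{k+1}$ when $n\ge15$ and $k\le n-6$. Balogh and Wagner \cite{bw} treated $s\le(1-\varepsilon)2^n$ for $n$ large in terms of $k$ and $\varepsilon$. Samotij \cite{samotij} then settled the conjecture and characterized the extremal families, and Li and Wu \cite{liwu} recently found a short proof.

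\begin{THM}[Samotij]\label{thm:samotij}
For all $n$, $k$ and $s$, the minimum $c_k(n,s)$ is attained by filling the levels one at a time, in order of their distance from $n/2$.
\end{THM}

Two features of \cite{dgs} are not covered by Theorem \ref{thm:samotij}. The first is stability. For families of size up to $M_k$, \cite[Theorem 3.1]{dgs} gives tight bounds on the number of extra chains caused by misplaced sets. For sizes up to $M_{k+1}$, \cite[Theorem 4.2]{dgs} accounts for the sets missing from the $k-1$ middle levels, provided that all sets in the family have between $1$ and $n-2$ elements. We know of no such result for larger families.

The second concerns the \emph{steps} $|F_{i+1}\setminus F_i|$ of a chain. It is remarked in \cite[Section 5]{dgs} that the middle levels minimize the number of chains with steps at least $g_1,\dots,g_{k-1}$, as long as the family has at most $M_{g_1+\dots+g_{k-1}+1}$ sets, each of size at most $n-\max_i g_i$. Balogh and Wagner \cite{bw} proved an analogue for all sizes in which each chain is weighted by its probability of lying in a random symmetric chain decomposition.

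\subsection{Our results}

We fix $k\ge2$ throughout. Given $0\le q\le n$, put
\[ b=\left\lceil\frac{n+q}2\right\rceil\qquad\text{and}\qquad a=n-b, \]
so that $b-q=a$ when $n+q$ is even, and $b-q=a+1$ when $n+q$ is odd. We take the $q$ middle levels to be those of sizes $b-q,\dots,b-1$, and add level $b$ to obtain the $q+1$ middle levels. A family is \emph{standard} if, for some $q$, it consists of the $q$ middle levels and some sets of size $b$.

Our first theorem removes both restrictions from the remark in \cite{dgs}. For a function $w$ of $k-1$ positive integers, let
\[ c_w(\cF)=\sum_{F_1\subsetneq\dots\subsetneq F_k\text{ in }\cF} w\big(|F_2\setminus F_1|,\dots,|F_k\setminus F_{k-1}|\big). \]
When $w\equiv1$ this is the number $c_k(\cF)$ of $k$-chains in $\cF$.

\begin{THM}\label{thm:steps}
Let $\cF$ be a family of subsets of $[n]$, and let $\cG$ be a standard family of the same size. Then $c_w(\cF)\ge c_w(\cG)$ for every $w\ge0$ that is nondecreasing in each variable. Consequently, there is an injection from the $k$-chains of $\cG$ to the $k$-chains of $\cF$ under which no step decreases.
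\end{THM}

We turn to our main result. Call a level $i$, and the sets in it, \emph{inner} if $a<i<b$, and \emph{outer} if $i<a$ or $i>b$. Let $u(\cF)$ be the number of inner sets missing from $\cF$, and $v(\cF)$ the number of outer sets in $\cF$. Writing $\omega_\rho$ for the number of surjections from $[\rho]$ onto $[k-1]$, define
\[ D(m)=D_q(m)=\sum_{\rho=1}^q\omega_\rho\binom m\rho. \]
This counts the $k$-chains that end in a given $m$-set and start at most $q$ levels below it. Finally, let $\Delta$ be the largest number of $k$-chains in the $q+1$ middle levels that pass through one inner set, with $\Delta=0$ if there are no inner sets.

\begin{THM}\label{thm:main}
Let $k-1\le q\le n-5$, and put
\[ \alpha=D(b)-\max\{D(b-1),\Delta\}\qquad\text{and}\qquad\beta=D(b+1)-D(b). \]
Then every family $\cF$ of subsets of $[n]$ satisfies
\begin{equation}\label{eq:main}
c_k(\cF)\ge c_k(n,M_q)+D(b)\big(|\cF|-M_q\big)+\alpha\,u(\cF)+\beta\,v(\cF).
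\end{equation}
In particular, if $M_q\le|\cF|\le M_{q+1}$, then
\[ c_k(\cF)\ge c_k(n,|\cF|)+\alpha\,u(\cF)+\beta\,v(\cF). \]
The constant $\beta$ in \eqref{eq:main} cannot be increased, and, if there are inner sets, neither can $\alpha$.
\end{THM}

As $q$ varies, this covers every size from $M_{k-1}$ to $M_{n-4}=2^n-\binom n2-2n-2$. The hypothesis $q\le n-5$ cannot be weakened to $q\le n-4$, as an example in Section \ref{sec:conclusion} shows. The term $\Delta$ is only a correction, and $\alpha$ is positive whenever there are inner sets.

\begin{PROP}\label{prop:alpha}
In Theorem \ref{thm:main}, we have $\alpha=D(b)-D(b-1)$ if $n+q$ is odd, and $\alpha\ge(1-\frac1q)\big(D(b)-D(b-1)\big)$ if $n+q$ is even.
\end{PROP}

For example, when $k=2$ we have $\beta=\sum_{i=0}^{q-1}\binom bi$, and $\alpha=\sum_{i=0}^{q-1}\binom{b-1}i$ if $n+q$ is odd. For $q=k-1$ and any $k$, our constants are those found at the end of \cite[Section 3]{dgs}. For $q=k$, the term $\beta\,v(\cF)$ has no counterpart in \cite[Theorem 4.2]{dgs}.

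\subsection{Outline and notation}

In Section \ref{sec:steps} we reduce both theorems to unions of levels, using Samotij's averaging argument, and prove Theorem \ref{thm:steps}. Section \ref{sec:compare} contains the main new ingredient, a sharp comparison between the numbers of chains through two levels. We deduce Theorem \ref{thm:main} in Section \ref{sec:stability}, leaving one boundary case to Appendix \ref{app:three}. Section \ref{sec:conclusion} discusses the limits of the result.

\medskip

We write $[i,j]=\{i,\dots,j\}$, $m(i)=\max\{i,n-i\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. A \emph{composition} is a sequence $\bg$ of positive integers, with sum $|\bg|$ and with $\bg!=\prod_i g_i!$. Sums over $\bg$ range over compositions with $k-1$ parts. Thus $D_q(m)$ is the case $w\equiv1$ of
\[ D^w_q(m)=\sum_{|\bg|\le q}w(\bg)\frac{(m)_{|\bg|}}{\bg!}. \]

For $I\subseteq[0,n]$, let $\cL(I)$ be the family of all sets with sizes in $I$. The \emph{reflection} of $I$ is $\{n-i:i\in I\}$, and $I_0$ denotes $[b-q,b-1]$. Let $d_w(i;I)$ be the total weight of the $k$-chains of $\cL(I\cup\{i\})$ through a fixed $i$-set; we omit the subscript when $w\equiv1$. If $K\subseteq[0,t-1]$, the \emph{hole of $K$ below $t$} is the largest integer $h<t$ that is not in $K$.

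\section{Counting chains with large steps}\label{sec:steps}

Given a weight $w$ and real numbers $\lambda_0,\dots,\lambda_n$, define
\[ \Phi(I)=c_w(\cL(I))-\sum_{i\in I}\lambda_i\binom ni. \]
We shall repeatedly use the fact that, for $i\notin I$,
\begin{equation}\label{eq:add}
\Phi(I\cup\{i\})=\Phi(I)-\binom ni\big(\lambda_i-d_w(i;I)\big).
\end{equation}
The next lemma is the averaging argument of Samotij \cite{samotij}, which builds on ideas of Lubell \cite{lubell} and of Noel, Scott and Sudakov \cite{nss}.

\begin{LEMMA}\label{lem:average}
Every family $\cF$ satisfies $c_w(\cF)-\sum_{F\in\cF}\lambda_{|F|}\ge\min_I\Phi(I)$.
\end{LEMMA}

\begin{proof}
Choose a maximal chain uniformly at random, and let $I$ be the set of sizes of its members that belong to $\cF$. For any $J\subseteq[0,n]$, the probability that $J\subseteq I$ is the proportion of the chains with set of sizes $J$ that lie in $\cF$. Applying this with $|J|=k$ and $|J|=1$, we see that the left-hand side is the expectation of $\Phi(I)$.
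\end{proof}

As in \cite{samotij}, we then push levels towards the middle. We do so by moving the highest level into the first hole beneath it.

\begin{LEMMA}\label{lem:shift}
Let $w\ge0$ be nondecreasing, let $t\le n$ and $K\subseteq[0,t-1]$, and let $h$ be the hole of $K$ below $t$.
\begin{enumerate}
\item[(i)] If $h<t-q$, then $d_w(t;K)\ge D_q^w(t)$.
\item[(ii)] If $h\ge n-t$, then $d_w(h;K)\le d_w(t;K)$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Part (i) holds because $[t-q,t-1]\subseteq K$.

For (ii), assign a \emph{pattern} $(\gamma,J)$ to each chain counted on either side. Here $\gamma$ is the sequence of steps between its members of size at least $h$, and $J$ is the set of sizes of its other members. On both sides, the patterns that occur are the pairs in which $\gamma$ is a possibly empty composition with sum $\sigma\le t-h-1$, the set $J$ is contained in $K\cap[0,h-1]$, and $\gamma$ has $k-1-|J|$ parts.

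Let $\ell=\max(J\cup\{0\})$, and let $Z$ be the number of chains of subsets of $[\ell]$ with set of sizes $J$. The numbers of chains with this pattern through a fixed $h$-set and through a fixed $t$-set are, respectively,
\begin{equation}\label{eq:pattern}
\frac{(n-h)_\sigma}{\gamma!}\binom h\ell Z\qquad\text{and}\qquad\frac{(t)_\sigma}{\gamma!}\binom{t-\sigma}\ell Z.
\end{equation}
The first is at most the second, since $n-h\le t$ and $h<t-\sigma$. The two kinds of chains have the same steps, except that when $J\ne\emptyset$ the step $h-\ell$ is replaced by the larger step $t-\sigma-\ell$. Summing over the patterns proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steps}]
Let $\cG$ consist of $\cL(I_0)$ and some sets of size $b$, and set every $\lambda_i$ equal to $\lambda=D_q^w(b)$. Then $c_w(\cG)-\lambda|\cG|=\Phi(I_0)$. By Lemma \ref{lem:average}, it suffices to show that $I_0$ minimizes $\Phi$.

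Among the minimizers of $\Phi$, choose $I$ with $\sum_{i\in I}m(i)$ as small as possible. The number of chains with given steps and given smallest size does not depend on the order of the steps. Reversing the variables of $w$ therefore changes neither $\lambda$ nor the value of $\Phi$ on an interval. Hence we are free to reflect $I$, reversing the variables of $w$ as we do so.

Suppose first that $m(i)\ge b$ for some $i\in I$. We may assume that $t=\max I$ equals $\max_{i\in I}m(i)$. Let $K=I\setminus\{t\}$, and let $h$ be its hole below $t$. The choice of $I$ gives $\Phi(K)>\Phi(I)$, so $d_w(t;K)<\lambda\le D_q^w(t)$. By Lemma \ref{lem:shift}(i), $h\ge t-q\ge a$. If $h>n-t$, then $m(h)<t$ and $\binom nh\ge\binom nt$. Lemma \ref{lem:shift}(ii) and \eqref{eq:add} then give $\Phi(K\cup\{h\})\le\Phi(I)$, contrary to the choice of $I$. Thus $a\le t-q\le h\le n-t\le a$, which forces $t=b$ and $h=b-q=a$. Then $I=[a+1,b]$ is the reflection of $I_0$, and $\Phi(I)=\Phi(I_0)$.

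Otherwise $I\subseteq[a+1,b-1]\subseteq I_0$. If $I\ne I_0$, then its hole $h$ below $b$ lies in $I_0$, so $h\ge n-b$. Lemma \ref{lem:shift}(ii) gives $d_w(h;I)\le d_w(b;I)\le\lambda$, so adding $h$ does not increase $\Phi$. Repeating this, we arrive at $I_0$, which is therefore a minimizer.

To obtain the injection, let $X$ be any set of $k$-chains of $\cG$. Let $w$ be the indicator function of the vectors that dominate the step vector of some chain in $X$. Then $c_w(\cF)\ge c_w(\cG)\ge|X|$, which is Hall's condition.
\end{proof}

\section{Comparing two levels}\label{sec:compare}

From now on $w\equiv1$. To prove stability we shall take $\lambda_t$ larger than $\lambda_h$. Lemma \ref{lem:shift}(ii) is then too weak, and we need to know by how much the number of chains drops between levels $t$ and $h$.

Let $K\subseteq[1,t-1]$ have hole $h$ below $t$. We encode a pattern $(\gamma,J)$ by the number $\sigma=|\gamma|$ together with a composition $\bg$, which lists first the parts of $\gamma$ and then the consecutive differences of $\{0\}\cup J$. Accordingly, let $S(\bg)$ be the set of sums $\sigma=g_1+\dots+g_r$, with $0\le r\le k-1$, such that
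\[ \sigma\le t-h-1\qquad\text{and}\qquad g_{r+1}+\dots+g_i\in K\cap[1,h-1]\quad\text{for all }r<i\le k-1. \]
Writing $z(\sigma,\rho)=(n-h)_\sigma(h)_{\rho-\sigma}$, we obtain from \eqref{eq:pattern} that
\begin{equation}\label{eq:degrees}
d(h;K)=\sum_{\bg}\frac1{\bg!}\sum_{\sigma\in S(\bg)}z(\sigma,|\bg|)\qquad\text{and}\qquad d(t;K)=\sum_{\bg}\frac1{\bg!}\sum_{\sigma\in S(\bg)}(t)_{|\bg|}.
\end{equation}
If $K\subseteq[j,t-1]$, then the part $g_{r+1}$ above is at least $j$. The set $S(\bg)$ is then \emph{$j$-separated}, meaning that any two of its elements differ by at least $j$.

\subsection{The general comparison}

We would like to compare \eqref{eq:degrees} with the formula for $D_q$ one composition at a time. The difficulty is that a composition may encode several patterns. The following lemma, proved at the end of this subsection, controls their total contribution.

\begin{LEMMA}\label{lem:numerical}
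Let $j\in\{1,2\}$, and let $A,B,P,Q$ be integers with $0\le A\le P,Q\le B$ and $P+Q=A+B$. If $0\le\rho\le B-A+1$, and $S\subseteq[0,\rho]$ is nonempty and $j$-separated, then
\[ \sum_{\sigma\in S}(P)_\sigma(Q)_{\rho-\sigma}\le(B)_\rho+(|S|-1)(A)_j(B)_{\rho-j}, \]
where the last term is omitted when $|S|=1$.
\end{LEMMA}

\begin{PROP}\label{prop:compare}
Let $j\in\{1,2\}$, $A+B=n$, $1\le p\le B-A+1$ and $B+j\le t\le n$. Suppose that $K\subseteq[j,t-1]$, and that its hole $h$ below $t$ satisfies $A\le h\le B$ and $h\ge t-p$. Then
\begin{equation}\label{eq:compare}
D_p(B)-d(h;K)\ge\theta\big(D_p(B+j)-d(t;K)\big),\qquad\text{where}\quad\theta=\frac{(B)_p}{(B+j)_p}=\frac{(B+j-p)_j}{(B+j)_j}.
\end{equation}
\end{PROP}

\begin{proof}
By \eqref{eq:degrees}, the left-hand side minus the right-hand side equals $\sum_{\bg}E(\bg)/\bg!$, where, for $\rho=|\bg|$,
\[ E(\bg)=\mathbf 1_{\rho\le p}\big((B)_\rho-\theta(B+j)_\rho\big)-\sum_{\sigma\in S(\bg)}\big(z(\sigma,\rho)-\theta(t)_\rho\big). \]
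We show that $E(\bg)\ge0$ for every $\bg$.

Let $\rho\le p$. If $S(\bg)$ is empty, the claim holds because $(B)_\rho/(B+j)_\rho$ decreases with $\rho$. Otherwise, as $t\ge B+j$,
\[ E(\bg)\ge(B)_\rho+(|S(\bg)|-1)\,\theta(B+j)_\rho-\sum_{\sigma\in S(\bg)}z(\sigma,\rho). \]
If $|S(\bg)|\ge2$, then $\rho\ge j$, and since $B+j-p\ge A$ we have
\[ \theta(B+j)_\rho=(B+j-p)_j(B)_{\rho-j}\ge(A)_j(B)_{\rho-j}. \]
Thus Lemma \ref{lem:numerical}, with $P=n-h$ and $Q=h$, gives $E(\bg)\ge0$.

Now let $\rho>p$ and $\sigma\in S(\bg)$, so that $\sigma\le t-h-1<p$. Put $x_i=z(\sigma,i)/(t)_i$. Then
\begin{equation}\label{eq:ratio}
\frac{x_{i+1}}{x_i}=\frac{h+\sigma-i}{t-i}<1\qquad\text{for }p\le i<\rho.
\end{equation}
Lemma \ref{lem:numerical} with $S=\{\sigma\}$ gives $z(\sigma,p)\le(B)_p$. Hence $x_\rho\le x_p\le\theta$, and again $E(\bg)\ge0$.
\end{proof}

As a first application, we estimate $\Delta$.

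\begin{proof}[Proof of Proposition \ref{prop:alpha}]
Let $h$ be an inner level, and put $K=I_0\setminus\{h\}$. We apply Proposition \ref{prop:compare} with $B=b-1$, $j=1$, $t=b$ and $p=b-a-1$, so that $\theta=\frac{a+1}b\ge\binom nb/\binom nh$. Exactly $\binom nb(D(b)-d(b;K))$ chains of $\cL([b-q,b])$ meet both level $h$ and level $b$. Therefore
\[ d(h;[b-q,b])\le d(h;K)+\theta\big(D(b)-d(b;K)\big)\le D_p(b-1)+\theta\big(D_q(b)-D_p(b)\big). \]
If $n+q$ is odd, then $p=q$, and so $\Delta\le D(b-1)$. If $n+q$ is even, then $p=q-1$ and $\binom{b-1}q=\frac ab\binom bq$, so $\Delta\le D(b-1)+\frac1b\omega_q\binom bq$. It remains to note that $D(b)-D(b-1)\ge\frac qb\omega_q\binom bq$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:numerical}]
We use induction on $\rho$, and assume by symmetry that $P\le Q$. The claim is trivial if $S=\{0\}$ or $S=\{\rho\}$. If $\rho=j$ and $S=\{0,j\}$, it is the convexity inequality
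\begin{equation}\label{eq:convex}
(P)_j+(Q)_j\le(A)_j+(B)_j.
\end{equation}
In all other cases $\rho\ge2$, so $A<B$ and $P\le B-1$.

If $\rho\notin S$, we take the factor $Q\le B$ out of every term, and apply induction with $Q-1$, $B-1$ and $\rho-1$ in place of $Q$, $B$ and $\rho$.

We are left with the case $\rho\in S$, $|S|\ge2$ and $\rho>j$. Here $S\setminus\{\rho\}\subseteq[0,\rho-j]$. Suppose that $P\le B-j$. We take the factor $(Q)_j$ out of the terms with $\sigma\ne\rho$, and apply induction with $Q-j$, $B-j$ and $\rho-j$. Since $(P)_\rho\le(P)_j(B-j)_{\rho-j}$, the whole sum is at most
\[ \big((P)_j+(Q)_j\big)(B-j)_{\rho-j}+(|S|-2)(A)_j(B)_{\rho-j}, \]
and the claim follows from \eqref{eq:convex}.

If instead $P>B-j$, then $j=2$ and $B-1=P\le Q=A+1$. As $3\le\rho\le B-A+1$, we must have $\rho=3$, $A=B-2$, $Q=B-1$ and $|S|=2$. The sum is then at most $(B-1)_3+(B-1)(B-1)_2=2(B-1)(B-2)^2$, while the claimed bound is $2B(B-2)^2$.
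\end{proof}

\subsection{Gaining one more level}

When $n+q$ is even, we shall need \eqref{eq:compare} with $p=B-A+2$. Some of the terms $E(\bg)$ can then be negative, and they have to be offset by others.

\begin{PROP}\label{prop:even}
Let $n+q$ be even, $q\le n-5$ and $b+1\le t\le n$. Suppose that $K\subseteq[2,t-1]$, and that its hole $h$ below $t$ is inner and satisfies $h\ge t-q$. If $t=b+1$, suppose in addition that $K\subseteq[\max\{3,a-1\},b]$. Then \eqref{eq:compare} holds with $B=b-1$, $j=2$ and $p=q$.
\end{PROP}

\begin{proof}
We have $a\ge3$ and $q=b-a\ge2$. We keep the notation from the proof of Proposition \ref{prop:compare}, with $A=a+1$. Since $B+j-p=A$, that proof still gives $E(\bg)\ge0$ when $|\bg|\le q-1=B-A+1$.

Let $\rho=|\bg|\ge q$. The first term of $E(\bg)$ vanishes, so $E(\bg)\ge0$ as long as $x_\rho\le\theta$ for each $\sigma\in S(\bg)$. For such a $\sigma$ we can write
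\[ z(\sigma,q)=\frac{h!\,(n-h)!}{e!\,(2a-e)!},\qquad\text{where }e=n-h-\sigma. \]
Since $h$ is inner, $h!\,(n-h)!\le(a+1)!\,(b-1)!$. If $e\ne a$, the denominator is at least $(a+1)!\,(a-1)!$, so $z(\sigma,q)\le(b-1)_q$ and $x_\rho\le x_q\le\theta$. If $e=a$, the same estimate gives only $x_\rho\le\frac{a+1}a\theta$. However, we gain a factor of at most $\frac a{a+1}$ in each of the following cases.
\begin{itemize}
\item If $t\ge b+2$, we gain $(b+1)_q/(t)_q\le\frac{a+2}{b+2}$. This is at most $\frac a{a+1}$ because $a(q-1)\ge2$.
\item If $t=b+1$ and $\rho>q$, we gain $x_{q+1}/x_q=\frac a{a+1}$ from \eqref{eq:ratio}.
\item If $a+2\le h\le b-2$ and $q\ge5$, then $h!\,(n-h)!\le(a+2)!\,(b-2)!$, and we gain $\frac{a+2}{b-1}$. This is at most $\frac a{a+1}$ because $a(q-4)\ge2$.
\end{itemize}

Call $\bg$ \emph{bad} if $E(\bg)<0$. If there is a bad $\bg$, then $t=b+1$, $|\bg|=q$ and $b-h\in S(\bg)$. It follows that $h-a=q-(b-h)$ belongs to $K$, so $h\ge a+2$. Hence
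\begin{equation}\label{eq:bad}
\text{either}\quad h=b-1\ \text{ and }\ q-1\in K,\qquad\text{or}\quad q=4,\ \ h=a+2\ \text{ and }\ 2\in K.
\end{equation}
In the first case every $S(\bg)$ is contained in $\{0,1\}$. The bad compositions have the form $(1,\bff)$, where $\bff$ is a composition of $q-1$ whose partial sums all lie in $K$, and they have $S(1,\bff)=\{1\}$. Direct substitution gives
\begin{equation}\label{eq:values}
E(1,\bff)=-(b-1)_{q-1},\qquad\text{and}\qquad E(\bg')=\frac2{a+2}(b-1)_{q-1}\ \text{ if }|\bg'|=q-1\text{ and }S(\bg')=\emptyset.
\end{equation}

So far we have not used the additional hypothesis. It rules out the second case of \eqref{eq:bad}, and gives $f_1\ge\max\{3,a-1\}$ in the first. We pair each bad composition $(1,\bff)$ with $\bg'=(2,f_1-2,f_2,\dots,f_{k-2})$. This map is injective, and $S(\bg')=\emptyset$ because $2\notin K$. Moreover, $\bff!/\bg'!=\binom{f_1}2\ge\frac{a+2}2$. By \eqref{eq:values}, each pair makes a nonnegative contribution to $\sum_{\bg}E(\bg)/\bg!$, which proves \eqref{eq:compare}.
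\end{proof}

\section{Stability}\label{sec:stability}

In this section $k-1\le q\le n-5$. Thus $n\ge6$ and $a\ge2$, with $a\ge3$ when $n+q$ is even. We define $\Phi$ using
\[ \lambda_i=\begin{cases}\max\{D(b-1),\Delta\}&\text{if $i$ is inner,}\\ D(b)&\text{if }i\in\{a,b\},\\ D(b+1)&\text{if $i$ is outer.}\end{cases} \]
This makes $\Phi$ invariant under reflection. Since $c_k(n,M_q)=c_k(\cL(I_0))$, inequality \eqref{eq:main} is a rearrangement of
\[ c_k(\cF)-\sum_{F\in\cF}\lambda_{|F|}\ge\Phi(I_0). \]
By Lemma \ref{lem:average}, our task is once more to show that $I_0$ minimizes $\Phi$.

\subsection{Filling a hole}

We first collect the comparisons of Section \ref{sec:compare} in one statement.

\begin{LEMMA}\label{lem:fill}
Let $b+1\le t\le n-1$ and $K\subseteq[2,t-1]$, and let $h$ be the hole of $K$ below $t$. Suppose that $\delta=D(b+1)-d(t;K)$ is positive. If $n+q$ is even, $t=b+1$ and $h<b$, suppose in addition that $K\subseteq[\max\{3,a-1\},b]$. Then $h>a$, and
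\[ \Phi(K\cup\{h\})\le\Phi(K)-\max\left\{\binom nt,2n\right\}\delta. \]
\end{LEMMA}

\begin{proof}
Since $d(t;K)<D(t)$, Lemma \ref{lem:shift}(i) gives $h\ge t-q>a$. By \eqref{eq:add}, it is enough to find $\theta$ with $\lambda_h-d(h;K)\ge\theta\delta$ and $\theta\binom nh\ge\max\{\binom nt,2n\}$.

If $h>b$, Lemma \ref{lem:shift}(ii) allows $\theta=1$. Here $\binom nh\ge\binom nt$ and $\binom nh\ge\binom n2\ge2n$.

If $h=b$, we use Proposition \ref{prop:compare} with $(B,j,p)=(b,1,q)$. If $h<b$, we use \eqref{eq:compare} with $(B,j,p)=(b-1,2,q)$. This holds by Proposition \ref{prop:compare} when $n+q$ is odd, and by Proposition \ref{prop:even} when $n+q$ is even. In these two cases $\theta\binom nh$ is at least
\[ \frac{b+1-q}a\binom n{b+1}\qquad\text{and}\qquad\frac{(b+1-q)(b-q)}{(a+1)a}\binom n{b+1}, \]
respectively. Both are at least $\binom n{b+1}\ge\binom nt$. If $a\ge3$, then $\binom n{b+1}\ge\binom n2\ge2n$. If $a=2$, then $b-q=3$, and both expressions equal $2n$.
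\end{proof}

\subsection{Removing the extreme levels}

Lemma \ref{lem:fill} requires levels $0$ and $1$ to be absent. These levels are so small that we can afford to discard them, together with levels $n-1$ and $n$.

\begin{LEMMA}\label{lem:extreme}
Some minimizer of $\Phi$ is contained in $[2,n-2]$.
\end{LEMMA}

\begin{proof}
For $K\subseteq[2,n-2]$, let $\delta(K)=\max\{0,D(b+1)-d(n-1;K)\}$. Take a minimizer $I$, and put $K=I\cap[2,n-2]$. After reflecting, we may assume that $d(n-1;K)\le d(1;K)$. Clearly also $d(n;K)\ge d(n-1;K)$ and $d(0;K)\ge d(1;K)$. Hence adding a level $i\in\{0,1,n-1,n\}$ to any superset of $K$ lowers $\Phi$ by at most $\binom ni\delta(K)$. If $\delta(K)=0$, then $K$ is a minimizer.

Otherwise let $h$ be the hole of $K$ below $n-1$, and put $K'=K\cup\{h\}$. Lemma \ref{lem:fill} applies with $t=n-1$, since $b+1\le n-2$ when $n+q$ is even. It gives $K'\subseteq[2,n-2]$ and $\Phi(K')\le\Phi(K)-2n\,\delta(K)$. If $I$ omits $1$ or $n-1$, then $\Phi(I)\ge\Phi(K)-(n+2)\delta(K)$, so $K'$ is a minimizer.

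Suppose then that $1,n-1\in I$. Given a $(k-1)$-chain of subsets of $[n-1]$ with sizes in $K'$, add the element $n$ to each member of size at least $h$. This is an injection into the $(k-1)$-chains of $\cL(K\cup\{n-1\})$. So $d(i;K\cup\{n-1\})\ge d(n-1;K')$ for $i\in\{0,n\}$. Adding the levels $1$ and $n-1$ to $K$ first, we find that
\[ \Phi(I)\ge\Phi(K)-2n\,\delta(K)-2\delta(K')\ge\Phi(K')-2\delta(K'). \]
If $\delta(K')$ were positive, Lemma \ref{lem:fill} applied to $K'$ would give a value of $\Phi$ at most $\Phi(K')-2n\,\delta(K')<\Phi(I)$. Hence $\delta(K')=0$, and $K'$ is a minimizer.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Among the minimizers of $\Phi$ contained in $[2,n-2]$, choose $I$ with $\sum_{i\in I}m(i)$ as small as possible.

Suppose that $I$ contains an outer level. After reflecting, we may assume that $t=\max I$ equals $\max_{i\in I}m(i)$, so that $t\ge b+1$. Let $K=I\setminus\{t\}\subseteq[n-t,t-1]$, and let $h$ be its hole below $t$. The choice of $I$ gives $\delta=D(b+1)-d(t;K)>0$. If Lemma \ref{lem:fill} applies, then
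\[ \Phi(K\cup\{h\})\le\Phi(K)-\binom nt\delta=\Phi(I)\qquad\text{and}\qquad m(h)<t, \]
which contradicts the choice of $I$. When $t=b+1$ we have $K\subseteq[a-1,b]$. So the lemma applies unless $n+q$ is even, $a=3$, $t=n-2$, $h<b$ and $2\in I$. We exclude this case in Appendix \ref{app:three}. Therefore $I\subseteq[a,b]$.

Next suppose that $n+q$ is odd and $a,b\in I$. Let $K=I\setminus\{b\}$. The choice of $I$ gives $d(b;K)<D(b)$, so the hole $h$ of $K$ below $b$ satisfies $h\ge b-q=a+1$. Proposition \ref{prop:compare} with $(B,j,p)=(b-1,1,q)$ and $t=b$ gives
\[ \binom nh\big(\lambda_h-d(h;K)\big)\ge\binom nh\frac{a+1}b\big(D(b)-d(b;K)\big)\ge\binom nb\big(D(b)-d(b;K)\big). \]
Thus $\Phi(K\cup\{h\})\le\Phi(I)$, which again contradicts the choice of $I$.

In either parity we may now assume, after reflecting, that $I\subseteq[b-q,b]$. Every $i$ in this interval has $d(i;[b-q,b])\le\lambda_i$. For inner levels this follows from the definition of $\Delta$, and for $i\in\{a,b\}$ it is an equality. Adding the missing levels one at a time, we obtain $\Phi(I)\ge\Phi([b-q,b])=\Phi(I_0)$. This proves \eqref{eq:main}. When $M_q\le|\cF|\le M_{q+1}$, the first two terms of its right-hand side count the $k$-chains in a standard family of size $|\cF|$, so their sum is $c_k(n,|\cF|)$.

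\medskip

It remains to show that the constants are best possible. The family $\cL([b-q,b])$ attains equality in \eqref{eq:main}, and equality persists when we add or delete an $i$-set lying in exactly $\lambda_i$ chains. Each set of size $b-q$ lies in $\lambda_{b-q}$ chains of this family. Indeed, the number is $D(b)$ when $n+q$ is even, and it is $D(b-1)=\Delta$ when $n+q$ is odd, by Proposition \ref{prop:alpha}. Once this level is deleted, each set of size $b+1$ that we add creates $D(b+1)$ chains. So $\cL([b-q+1,b+1])$ attains equality with $v>0$, and $\beta$ cannot be increased.

Now suppose there are inner sets. If $\Delta\ge D(b-1)$, delete from $\cL([b-q,b])$ an inner set lying in $\Delta$ chains. If $\Delta<D(b-1)$, then $n+q$ is even, and we delete from $\cL([a+1,b+1])$ a set of size $a+1$, which lies in $D(b-1)$ chains. In both cases we have equality with $u=1$, so $\alpha$ cannot be increased.
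\end{proof}

All of these examples have between $M_q$ and $M_{q+1}$ sets, except that the example for $\beta$ may be smaller when $n+q$ is odd. When $n+q$ is even, one may add any number $v$ of sets of size $b+1$ to $\cL([a+1,b])$, and the resulting family has exactly $\beta v$ more chains than the minimum for its size.

\section{Concluding remarks and open problems}\label{sec:conclusion}

Inequality \eqref{eq:main} can fail when $q=n-4$. Take $n=7$, $k=2$ and $q=3$, so that $M_3=91$, $c_2(7,91)=455$, $D(b)=25$, $\alpha=11$ and $\beta=16$. The family $\cL(\{1,2,5,6\})$ has $56$ sets, with $u=70$ and $v=14$. It contains $546$ two-element chains, whereas the right-hand side of \eqref{eq:main} is $574$. We have not determined the best constants for $q\ge n-4$, which corresponds to families missing at most $\binom n2+2n+2$ sets.

\medskip

One might hope to replace $u$ and $v$ by the distance from $\cF$ to the nearest extremal family of the same size. However, this distance can be exponentially larger than the number of extra chains. Let $k=2$ and $n=2r+1$ with $r\ge2$. Let $\cX$ be the antichain formed by the $r$-sets containing $1$ and the $(r+1)$-sets avoiding $1$. Form $\cF$ by deleting from the two middle levels the family $\cX$ and one further $r$-set. The deleted sets span $r$ comparable pairs, so $c_2(\cF)=c_2(n,|\cF|)+r$.

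By \cite[Theorem 1.2]{dgs}, any extremal family of this size is obtained from the two middle levels by deleting an antichain $\cY$ with $|\cY|=|\cX|+1$. The Kruskal--Katona theorem (see \cite{lovasz}) shows that a family of at most $\binom{2r-1}r$ sets of size $r$ is no larger than its shadow. We apply this in the ground set $[2,n]$ twice: to the complements of the $r$-sets in $\cY\setminus\cX$, and to the $(r+1)$-sets in $\cY\setminus\cX$ with the element $1$ removed. If $|\cY\setminus\cX|\le\binom{2r-1}r$, it follows that at least $|\cY\setminus\cX|$ members of $\cX$ are comparable with members of $\cY\setminus\cX$. This would give $|\cY|\le|\cX|$. Hence $\cF$ differs from every extremal family in at least $\binom{2r-1}r$ sets.

\medskip

Two refinements remain open. For $q=k-1$, \cite[Theorem 3.1]{dgs} charges a misplaced set more the further it lies from levels $a$ and $b$, whereas Theorem \ref{thm:main} uses only two constants. It would be interesting to find an optimal level-by-level inequality for general $q$. It would also be interesting to find the sharp stability constants for the weighted counts of Theorem \ref{thm:steps}. The encoding of Section \ref{sec:compare} does not preserve the steps of a chain, so this seems to need a further idea.

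\appendix

\section{The case $q=n-6$}\label{app:three}

We return to the case left open in the proof of Theorem \ref{thm:main}. Here $a=3$, $b=n-3$, $q=n-6$ and $t=n-2$. The minimizer $I\subseteq[2,n-2]$ contains both $2$ and $n-2$. The set $K=I\setminus\{t\}$ satisfies $d(t;K)<D(t)$, and its hole $h$ is inner, so $n-3\in I$. The reflection of $I$ is an equally valid choice of minimizer, so everything we prove about $I$ also holds for its reflection. In particular, $3\in I$.

The additional hypothesis of Lemma \ref{lem:fill} was needed only to obtain \eqref{eq:compare} with $(B,j,p)=(b-1,2,q)$. This inequality must therefore fail; that is,
\begin{equation}\label{eq:negative}
\sum_{\bg}E(\bg)/\bg!<0.
\end{equation}
So there is a bad composition. By \eqref{eq:bad}, either $h=n-4$ and $q-1\in K$, or $n=10$ and $h=5$.

We claim that $n-5\notin I$. Otherwise $h=n-4$ and $q+1=n-5\in K$. Pair each bad composition $(1,\bff)$ with $\bg'=(\bff,2)$. Then $S(\bg')=\{0\}$, $\bg'!=2\cdot\bff!$ and
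\[ E(\bg')=\theta(b+1)_{q+1}-(b-1)_{q+1}=2(b-1)_q. \]
By \eqref{eq:values} each pair contributes a nonnegative amount, contradicting \eqref{eq:negative}. Thus $n-5\notin I$, and by reflection $5\notin I$.

Suppose that $n\ge11$. Then $h=n-4$, and by reflection $4\notin I$. As $q-1=n-7$ belongs to $K$, it is at least $6$. Given a bad composition $(1,\bff)$, form $\bg'$ by splitting one part of $\bff$ in two so that $4$ becomes a partial sum. This map is injective. Neither $4$ nor $5$ is a partial sum of $\bff$, so the part we split is at least $3$, and $\bff!/\bg'!\ge3>\frac{a+2}2$. Furthermore $S(\bg')=\emptyset$, since $g'_1\ge2$ and $4\notin K$. By \eqref{eq:values}, this again contradicts \eqref{eq:negative}.

Hence $n\le10$. A bad composition has sum $q$ and at least two parts, one of which lies in $K$ and is therefore at least $2$. So $3\le k\le q$, and $(n,k)$ is one of $(9,3)$, $(10,3)$ and $(10,4)$.

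If $n=9$, then $I=\{2,3,6,7\}$ and $d(7;K)=350>252=D(7)$, a contradiction. For $n=10$ we use the following values, where $I_0=[3,6]$ and $I_1=\{2,3,7,8\}$.
\[
\begin{array}{c|cccccc}
k&D(6)&D(7)&D(8)&d(8;\{2,3,6,7\})&c_k(\cL(I_0))&c_k(\cL(I_1))\\\hline
3&360&742&1372&1652&36540&40320\\
4&660&1470&2856&4480&25200&37800
\end{array}
\]
Since $d(8;K)<D(8)$, we have $6\notin I$, and by reflection $4\notin I$. Thus $I=I_1$. However,
\[ \Phi(I_1)=c_k(\cL(I_1))-240D(7)-90D(8)\qquad\text{and}\qquad\Phi(I_0)\le c_k(\cL(I_0))-120D(7)-672D(6). \]
For $k=3$ these give $\Phi(I_1)=-261240$ and $\Phi(I_0)\le-294420$. For $k=4$ they give $\Phi(I_1)=-572040$ and $\Phi(I_0)\le-594720$. So $I$ is not a minimizer, and this contradiction completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
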